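# Flows of critical vector fields in higher dimensions: minimality of the Teichmüller metric and collapse of Weil–Petersson geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The flows of $H^{3/2}$ vector fields on the circle form a Hilbert manifold, the Weil–Petersson class. We show that this has no counterpart in any dimension $d\ge2$, and we find the reason. A right-invariant Finsler distance on the diffeomorphism group of $\mathbb R^d$ which respects similarities either dominates the Teichmüller distance, or is equivalent to the sup norm of the logarithmic Jacobian, or vanishes identically. Every Riemannian one vanishes, in particular that of $\dot H^{d/2+1}$. On a closed manifold, no ball of the $H^{d/2+1}$ distance is bi-Lipschitz to a subset of Hilbert space. A diffeomorphism shrunk to size $r$ lies at distance $\asymp(\log\frac1r)^{-1/6}$ from the identity, unless it preserves volume, in which case the exponent is $-1/2$.

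*2020 Mathematics Subject Classification:* 58D05, 30C65, 30F60, 58B20, 46E35.

*Key words and phrases:* Weil–Petersson class; Teichmüller metric; quasiconformal deformation; critical Sobolev class; geodesic distance.

## 1 Introduction

Let $M$ be a closed connected Riemannian manifold of dimension $d$. For $s>d/2+1$, its diffeomorphisms of Sobolev class $H^s$ form a Hilbert manifold [EM]. Bruveris–Vialard [BV] showed that the right-invariant $H^s$ metric is complete, and that the identity component consists of the flows of $H^s$ vector fields. This theory stops at the critical exponent $s=d/2+1$, where the fields are no longer Lipschitz.

On the circle, Teichmüller theory supplies the missing group. It is the Weil–Petersson class $\mathrm{WP}(S^1)$, which Takhtajan–Teo [TT] made into a Hilbert manifold modeled on $H^{3/2}$ and which Shen [Sh] characterized by the condition $\log g'\in H^{1/2}$ (see [Bi], [Wa] for many other descriptions). Its relation with flows was studied by Figalli [Fi] and Gay-Balmaz–Ratiu [GR], and a conjecture from [GR] was settled by Shen–Tang.

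**Theorem 1.1 ([ST]).** *The flow of a vector field in $C^0([0,T],H^{3/2}(S^1))$ is a $C^1$ curve in the Hilbert manifold $\mathrm{WP}(S^1)$.*

It is natural to ask whether there is a Weil–Petersson geometry in higher dimensions. The critical Sobolev norm is distinguished by its invariance under change of scale, so we consider all norms with this symmetry at once.

Let $\mathcal X$ be the space of smooth compactly supported vector fields on $\mathbb R^d$. A *path* is the flow $(g_t)_{0\le t\le1}$, with $g_0=\mathrm{id}$, of a smooth field $v_t$ supported in a fixed compact set. The endpoints $g_1$ form a group $G$. A seminorm $N$ on $\mathcal X$ gives the right-invariant distance $\|gh^{-1}\|_N$, possibly degenerate, where
$$\|g\|_N=\inf\Big\{\int_0^1N(v_t)\,dt:\ g_1=g\Big\}.\tag{1.1}$$
We call $N$ *scale invariant* if it is continuous in the test function topology and $N(T_*v)=N(v)$ for all translations and dilations $T$. Here $T_*v=(DT\,v)\circ T^{-1}$. If this also holds for rotations, $N$ is *similarity invariant*.

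A basic example is the infinitesimal Teichmüller norm $\|Sv\|_\infty$, where
$$Sv=\tfrac12(Dv+Dv^{T})-\tfrac1d(\operatorname{div}v)I$$
is the Ahlfors operator (see [Ah], [Re]). Let $K(g)=\sup|Dg|\,|(Dg)^{-1}|$ be the maximal dilatation of $g$, and $J_g$ its Jacobian. Our main result is the following.

**Theorem 1.2.** *Let $d\ge2$ and let $N$ be a similarity invariant seminorm.*

*(a) If $N(v)\gtrsim\|Sv\|_\infty$ on $\mathcal X$, then $\|g\|_N\gtrsim\log K(g)$ on $G$.*

*(b) If that bound fails but $N(v)\gtrsim\|\operatorname{div}v\|_\infty$, then $\|g\|_N\asymp\|\log J_g\|_\infty$ on $G$.*

*(c) If both bounds fail, then $\|g\|_N=0$ for every $g\in G$.*

*In particular, the distance separates points if and only if $N$ dominates the infinitesimal Teichmüller norm.*

Thus quasiconformality is forced: up to a constant, the Teichmüller norm gives the smallest nondegenerate geometry of this kind. No Hilbert norm can dominate it.

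**Theorem 1.3.** *Let $d\ge2$ and let $N$ be a scale invariant seminorm whose completion is a Hilbert space, or more generally has separable dual. Then $\|g\|_N=0$ for every $g\in G$.*

This covers $\dot H^{d/2+1}$ and $\dot W^{1+d/p,p}$ for $1<p<\infty$, and hence the weaker norms $\|Dv\|_{\mathrm{BMO}}$ and the Zygmund norm. In the plane it says that the thin-plate bending energy $\int|D^2v|^2$ of shape analysis [Bk] induces the zero distance. On the line, the Bochner–Schwartz theorem shows that every scale invariant Hilbert seminorm is a multiple of the $\dot H^{3/2}$ norm. So the Weil–Petersson metric is, up to a factor, *the only scale invariant Riemannian metric with nondegenerate distance in any dimension*.

We now return to a closed manifold $M$ of dimension $d\ge2$. Let $\operatorname{dist}$ be the right-invariant distance on $\mathrm{Diff}_0(M)$ defined by the full $H^{d/2+1}$ norm. It separates points, since it controls displacements.

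**Theorem 1.4.** *No ball of $(\mathrm{Diff}_0(M),\operatorname{dist})$ admits a bi-Lipschitz embedding into a Hilbert space, or into any superreflexive Banach space.*

A Hilbert manifold with a continuous strong Riemannian metric is locally bi-Lipschitz to its model space. Hence no such manifold contains $(\mathrm{Diff}_0(M),\operatorname{dist})$ isometrically, and the setting of Theorem 1.1 does not exist for $d\ge2$.

On $M$ the collapse takes place at small scales, and its speed can be found. Fix normal coordinates at a point. For $\psi\in G$ and small $r>0$, regard $\psi_r(x)=r\psi(x/r)$ as a diffeomorphism of $M$.

**Theorem 1.5.** *Let $\psi\in G$, $\psi\neq\mathrm{id}$, and let $r\to0$. If $J_\psi\not\equiv1$, then*
$$\operatorname{dist}(\mathrm{id},\psi_r)\asymp(\log\tfrac1r)^{-1/6}.$$
*If $J_\psi\equiv1$, then for every $\varepsilon>0$,*
$$(\log\tfrac1r)^{-1/2}\lesssim\operatorname{dist}(\mathrm{id},\psi_r)\lesssim(\log\tfrac1r)^{-1/2+\varepsilon}.$$

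On the circle the same distance stays bounded below, since shrinking does not change the quasisymmetric distortion.

Vanishing distances were found by Eliashberg–Polterovich [EP] and Michor–Mumford [MM]. For the full $H^s$ norm they occur exactly when $s\le1/2$ on the circle [BBHM] and when $s<1$ for $d\ge2$ [JM]. Those constructions use fields of small norm which are large on thin sets, and such fields are not available at the critical order. We use instead that a linear strain can have small critical norm, a fact which also underlies the ill-posedness theorem of Bourgain–Li [BL]. Theorem 1.2 is a quasiconformal counterpart of the characterization of Hofer's metric by Ostrover–Wagner [OW] and Buhovsky–Ostrover [BO], and the rearrangement argument in section 5 is in the spirit of [OW].

## 2 Scale invariant seminorms on Euclidean space

In this section we replace $N$ by a smaller seminorm which detects the collapse. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. The constants may depend on the fixed data, such as $N$, $M$ and $\psi$. The flow of $v\in\mathcal X$ is denoted by $e^{tv}$, and $G^{\mathrm{vol}}=\{g\in G:J_g\equiv1\}$. Standard facts about $G^{\mathrm{vol}}$ are collected in the appendix.

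Throughout sections 2–5, $d\ge2$, $N$ is scale invariant, and $\|g\|=\|g\|_N$. Concatenating and reversing paths gives
$$\|gh\|\le\|g\|+\|h\|,\qquad\|g^{-1}\|=\|g\|.\tag{2.1}$$
For each compact set there is an integer $m\ge1$ such that
$$\|\mathrm{id}+u\|\lesssim\|u\|_{C^m}\tag{2.2}$$
whenever $u$ is supported in that set and $\|u\|_{C^m}$ is small. Indeed, the path $\mathrm{id}+tu$ has velocity $u\circ(\mathrm{id}+tu)^{-1}$, and $N$ is continuous. Set
$$\bar N(v)=\limsup_{t\to0+}\frac{\|e^{tv}\|}{t}.\tag{2.3}$$

**Lemma 2.1.** *$\bar N$ is a seminorm, $\bar N\le N$, and every path satisfies*
$$\|g_1\|\le\int_0^1\bar N(v_t)\,dt.\tag{2.4}$$
*If conjugation by a diffeomorphism $h$ of $\mathbb R^d$ preserves $\|\cdot\|$, then $\bar N(h_*v)=\bar N(v)$.*

*Proof.* Homogeneity and $\bar N\le N$ are clear. We have $e^{t(v+w)}=k_te^{tv}e^{tw}$, where $k_t=\mathrm{id}+O(t^2)$ in every $C^m$, with support in a fixed compact set. By (2.2), $\|k_t\|=O(t^2)$, and the triangle inequality follows.

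In the same way, $\|g_{t+\tau}g_t^{-1}\|\le\|e^{\tau v_t}\|+O(\tau^2)$. So the Lipschitz function $t\mapsto\|g_t\|$ has upper right derivative at most $\bar N(v_t)$, which gives (2.4). The last assertion holds because $e^{th_*v}=he^{tv}h^{-1}$. $\square$

**Remark 2.1.** The seminorm $\bar N$ can have more symmetries than $N$. We shall see that it acquires first all linear maps of positive determinant, and then all of $G^{\mathrm{vol}}$, as symmetries.

## 3 Linear vector fields

For a $d\times d$ matrix $B$, put
$$q(B)=\inf\{N(v):v\in\mathcal X,\ Dv(0)=B\}.$$
This is a seminorm on matrices. Let $\mathrm{Sym}_0$ be the space of symmetric matrices of trace zero. In this section and the next, $\chi$ is a smooth cut-off function, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$.

**Lemma 3.1.** *If $q(B)=0$, then for every ball there are fields with arbitrarily small $N(v)$ which equal $Bx$ on that ball.*

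*Proof.* Choose $v$ with $Dv(0)=B$ and $N(v)$ small, and write $v=b+Bx+w$ with $w=O(|x|^2)$ at the origin. By dilation invariance and continuity,
$$N(\chi(x/R)b)=R^{-1}N(\chi b)\to0,\qquad N(\chi(x/r)w)=N(\chi(x)w(rx)/r)\to0$$
as $R\to\infty$ and $r\to0$. Subtracting these two fields, we may assume that $v=Bx$ near $0$. A dilation enlarges this neighborhood without changing $N(v)$. $\square$

**Lemma 3.2.** *If $N$ is similarity invariant, then either $N(v)\gtrsim\|Sv\|_\infty$, or $q=0$ on $\mathrm{Sym}_0$.*

*Proof.* The kernel of $q$ is an $SO(d)$-invariant subspace of $\mathbb RI\oplus\mathfrak{so}(d)\oplus\mathrm{Sym}_0$. Suppose its projection to $\mathrm{Sym}_0$ is zero. Then $|Sv(0)|\lesssim q(Dv(0))\le N(v)$, and translation invariance gives the first alternative.

Otherwise the kernel contains a copy of the irreducible real representation $\mathrm{Sym}_0$. The other two summands have smaller dimension, so this copy projects to zero in each of them. It is therefore $\mathrm{Sym}_0$ itself. $\square$

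**Lemma 3.3.** *If $q=0$ on $\mathrm{Sym}_0$, then $\bar N(A_*v)=\bar N(v)$ for every $A\in GL^+(d,\mathbb R)$.*

*Proof.* Let $A=e^B$ with $B\in\mathrm{Sym}_0$, and let $g\in G$, $\varepsilon>0$. Lemma 3.1 gives $a=e^v\in G$ with $\|a\|<\varepsilon$ and $a=A$ on the support of $g$. Then $aga^{-1}=AgA^{-1}$. By (2.1), $\|AgA^{-1}\|$ and $\|g\|$ differ by at most $2\varepsilon$, so they are equal.

The matrices $e^B$ generate $SL(d,\mathbb R)$, because $\mathrm{Sym}_0$ generates its Lie algebra. Conjugation by dilations also preserves $\|\cdot\|$. Now apply Lemma 2.1. $\square$

## 4 Proof of Theorem 1.2 (first part)

We first dispose of (a). Along a path, $\partial_tDg_t=(Dv_t\circ g_t)Dg_t$. Hence the logarithm of the ratio of the extreme singular values of $Dg_t$ grows at rate at most $2\|Sv_t\|_\infty$. This gives $\log K(g_1)\le2\int_0^1\|Sv_t\|_\infty dt$, which proves (a). In this case the distance separates points, since a conformal map with compact support is the identity.

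The other two cases rest on the following result. The idea is that a divergence-free field is an average of shears, and that a long shear becomes small when its direction of motion is compressed.

**Proposition 4.1.** *If $q=0$ on $\mathrm{Sym}_0$, then $\bar N(v)=0$ for every divergence-free $v\in\mathcal X$. Consequently $\|g\|=0$ for every $g\in G^{\mathrm{vol}}$.*

*Proof.* Fourier inversion in polar coordinates gives
$$v(x)=\int_{S^{d-1}}a_\theta(x\cdot\theta)\,d\theta,\qquad a_\theta(t)=(2\pi)^{-d}\operatorname{Re}\int_0^\infty\hat v(\rho\theta)e^{i\rho t}\rho^{d-1}d\rho.\tag{4.1}$$
Since $\operatorname{div}v=0$, the vector $a_\theta(t)$ is orthogonal to $\theta$. Differentiating $k$ times and integrating by parts $d+k$ times, we obtain
$$|a_\theta^{(k)}(t)|\le C_k(1+|t|)^{-d-k}\tag{4.2}$$
uniformly in $\theta$.

Take a dyadic partition of unity $1=\sum_{j\ge0}\eta_j(t)$. Here $\eta_0$ is supported in $|t|\le2$, and for $j\ge1$, $\eta_j(t)=\eta(2^{-j}t)$ is supported in $2^{j-1}\le|t|\le2^{j+1}$. For large $R$ we have $v=\chi(x/R)v$, so that
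$$v=\int_{S^{d-1}}\sum_{2^j\le4R}w_{\theta,j}\,d\theta,\qquad w_{\theta,j}(x)=\chi(x/R)\,(\eta_ja_\theta)(x\cdot\theta).\tag{4.3}$$
Let $A$ be the linear map which multiplies $\theta$ by $2^j$ and $\theta^\perp$ by $R$. Since $w_{\theta,j}$ takes its values in $\theta^\perp$,
$$(A^{-1})_*w_{\theta,j}(y)=\frac1R\,\chi(Ay/R)\,(\eta_ja_\theta)(2^jy\cdot\theta).$$
This field is supported in $|y|\le3$. By (4.2) and $|A|\le4R$, its $C^m$ norm is at most $C_mR^{-1}2^{-jd}$. Lemma 3.3 and the continuity of $N$ therefore give
$$\bar N(w_{\theta,j})\le N\big((A^{-1})_*w_{\theta,j}\big)\lesssim R^{-1}2^{-jd}.$$
For fixed $R$ the integrand in (4.3) depends continuously on $\theta$ in $\mathcal X$, and $\bar N$ is a continuous seminorm. Hence $\bar N(v)\lesssim1/R$, and we let $R\to\infty$.

The last assertion follows from (2.4) and Proposition 8.1. $\square$

## 5 Proof of Theorem 1.2 (second part) and Theorem 1.3

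**Proposition 5.1.** *If $q=0$ on $\mathrm{Sym}_0$, then either $\bar N\equiv0$ or $\bar N(v)\asymp\|\operatorname{div}v\|_\infty$.*

*Proof.* Let $\mathcal D_0$ be the space of test functions with integral zero. By Propositions 4.1 and 8.1, the formula $P(\operatorname{div}v)=\bar N(v)$ defines a continuous seminorm $P$ on $\mathcal D_0$. By (2.1) and Proposition 4.1, conjugation by $G^{\mathrm{vol}}$ preserves $\|\cdot\|$. Lemma 2.1 then shows that $P(f\circ h)=P(f)$ when $h$ is a translation, a dilation, or an element of $G^{\mathrm{vol}}$.

Let $\mathcal K$ be the set of smooth functions $k$ such that $|\int kf|\le P(f)$ on $\mathcal D_0$. Then
$$P(f)=\sup_{k\in\mathcal K}\int kf.\tag{5.1}$$
Indeed, the Hahn–Banach theorem gives a distribution which is dominated by $P$ on $\mathcal D_0$ and takes the value $P(f)$ at $f$. Its mollifications belong to $\mathcal K$ by translation invariance.

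By a *cube permutation* we mean a map $\sigma$ which permutes finitely many cubes of a grid by translations and fixes the rest. By Lemma 8.1 and the invariance of $P$,
$$\Big|\int k\cdot(f\circ\sigma)\Big|\le P(f),\qquad k\in\mathcal K,\ f\in\mathcal D_0.\tag{5.2}$$

Let $E,E'$ be disjoint unions of the same finite number of grid cubes, and let $\tau$ be a cube permutation which exchanges them and fixes all other cubes. Given $f\in\mathcal D_0$ and $x_0\in\mathbb R^d$, put $f_\lambda(x)=f(x_0+x/\lambda)$. Let $\sigma$ exchange $E'$ with distant cubes on which $f_\lambda=0$. Then $F=f_\lambda\circ\sigma$ vanishes on $E'$, and it tends uniformly to $f(x_0)$ on $E$ as $\lambda\to\infty$. Apply (5.2) to $F$ and to $F\circ\tau$, and subtract. Since $P(f_\lambda)=P(f)$, the limit gives
$$|f(x_0)|\,\Big|\int_Ek-\int_{E'}k\Big|\le2P(f).\tag{5.3}$$

Suppose $P\not\equiv0$. By (5.1) some $k\in\mathcal K$ is not constant, so we can choose $E,E'$ for which the difference in (5.3) is nonzero. Thus $P(f)\gtrsim\|f\|_\infty$.

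For the converse, apply (5.3) to a fixed $f_0\in\mathcal D_0$ with $f_0(0)=1$. This gives $|\int_Ek-\int_{E'}k|\le2P(f_0)$ for every $k\in\mathcal K$. By approximation, the same holds for any two disjoint bounded measurable sets of equal measure. Take a cube $Q$ containing the support of $f$, and a median $\mu$ of $k$ on $Q$. Split $Q$ into halves on which $k\ge\mu$ and $k\le\mu$. Then $\int_Q|k-\mu|\le2P(f_0)$, and hence
$$\int kf=\int_Q(k-\mu)f\le2P(f_0)\|f\|_\infty.$$
By (5.1), $P(f)\lesssim\|f\|_\infty$. $\square$

**Proof of Theorem 1.2 (second part).** In cases (b) and (c), Lemma 3.2 gives $q=0$ on $\mathrm{Sym}_0$. In case (c), $\bar N\le N$ excludes the second alternative of Proposition 5.1. So $\bar N\equiv0$, and $\|g\|=0$ by (2.4).

In case (b), the identity $\partial_t\log J_{g_t}=(\operatorname{div}v_t)\circ g_t$ gives $\|g\|\gtrsim\|\log J_g\|_\infty$. For the upper bound we may assume $J_g\not\equiv1$, by Proposition 4.1. Put
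$$\rho_t=J_g^{\,t}-\eta\int(J_g^{\,t}-1),$$
where $\eta$ is a test function of integral one, supported away from the support of $g$. If $\|\eta\|_\infty$ is small enough, then $\rho_t>0$ and $|\partial_t\log\rho_t|\le\|\log J_g\|_\infty$. Moreover $\rho_0=1$, $\rho_1=J_g$ and $\int(\rho_t-1)=0$.

Proposition 8.1 gives a path $m_t$ with $J_{m_t}=\rho_t$. Since $gm_1^{-1}\in G^{\mathrm{vol}}$, we conclude from Propositions 4.1 and 5.1 and (2.4) that
$$\|g\|=\|m_1\|\lesssim\int_0^1\|\partial_t\log\rho_t\|_\infty dt\le\|\log J_g\|_\infty.\quad\square$$

**Proof of Theorem 1.3.** Suppose $q\not\equiv0$. Then there is a nonzero linear form $l$ on matrices with $|l(Dv(0))|\le N(v)$. The functionals $v\mapsto l(Dv(te_1))$, $t\in\mathbb R$, are bounded and distinct. Translations and dilations act isometrically on the dual space, and they act transitively on unordered pairs of these functionals. So the functionals are equidistant, and the dual is not separable.

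Thus $q\equiv0$, and Proposition 5.1 applies. Its second alternative would give $q(I)>0$. Hence $\bar N\equiv0$, and (2.4) completes the proof. $\square$

## 6 Critical Sobolev vector fields

We now prepare the proofs of Theorems 1.4 and 1.5. Put $s=d/2+1$ and $\|v\|_*^2=\int|\xi|^{2s}|\hat v(\xi)|^2d\xi$. This norm is similarity invariant. For fields supported in a fixed small coordinate ball of $M$, it is comparable to the $H^s(M)$ norm. The two lemmas below are standard in substance, and we prove them in the form we need.

**Lemma 6.1.** *For every matrix $B$ and $\Lambda\ge2$ there is $W=W_{B,\Lambda}\in\mathcal X$, supported in $|x|\le e^{\Lambda+1}$, such that $\|W\|_*\lesssim|B|\Lambda^{-1/2}$ and*
$$W(x)=Bx\quad(|x|\le e^{-1}),\qquad W(x)=\Big(1-\frac{\log|x|}{\Lambda}\Big)Bx\quad(e\le|x|\le e^{\Lambda-1}).$$

*Proof.* Choose a smooth function $\beta$ with $\beta=1$ on $(-\infty,-1]$ and $\beta(u)+\beta(-u)=1$. Put
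$$w_u(x)=\beta(\log|x|-u)Bx,\qquad W=\frac1\Lambda\int_0^\Lambda w_u\,du.$$
The support and the two formulas follow by integration. Since $\hat w_u(\xi)=e^{(d+1)u}\hat w_0(e^u\xi)$, we have $|\langle w_u,w_{u'}\rangle_*|\lesssim|B|^2e^{-|u-u'|}$. Hence $\|W\|_*^2\lesssim|B|^2/\Lambda$. $\square$

For distinct $x,y\in M$ put $D(x,y)=\big(\log\frac{e\operatorname{diam}M}{d(x,y)}\big)^{1/2}$. We denote the volume of a set $E$ by $|E|$, and the average of $f$ on $E$ by $f_E$.

**Lemma 6.2.** *For $g,h\in\mathrm{Diff}_0(M)$,*
$$|D(gx,gy)-D(hx,hy)|\lesssim\operatorname{dist}(g,h).\tag{6.1}$$
*If $\operatorname{diam}(E\cup E')\le\delta$ and $|E|,|E'|\ge\rho^d$, where $\rho\le\delta$ and $\delta$ is small, then*
$$|f_E-f_{E'}|\lesssim\big(1+\log(\delta/\rho)\big)^{1/2}\|f\|_{H^{d/2}}.\tag{6.2}$$

*Proof.* After localizing in a chart, the Cauchy–Schwarz inequality gives, for nearby points,
$$|v(x)-v(y)|\lesssim\int\min(1,|x-y||\xi|)\,|\hat v|\,d\xi\lesssim|x-y|\Big(\log\frac1{|x-y|}\Big)^{1/2}\|v\|_{H^s}.$$
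For distant points we use $\|v\|_\infty\lesssim\|v\|_{H^s}$. Along a flow it follows that $|\partial_tD(g_tx,g_ty)|\lesssim\|v_t\|_{H^s}$, which proves (6.1).

For (6.2), split $f=f_1+f_2+f_3$ in a chart at the frequencies $1/\delta$ and $1/\rho$. If $\|f\|_{H^{d/2}}=1$, the Cauchy–Schwarz inequality and Plancherel's theorem give
$$\|\nabla f_1\|_\infty\lesssim\delta^{-1},\qquad\|f_2\|_\infty\lesssim(\log(\delta/\rho))^{1/2},\qquad\|f_3\|_2\lesssim\rho^{d/2}.$$
So the oscillation of $f_1$ on $E\cup E'$ and the two averages of $f_3$ are bounded, and (6.2) follows. $\square$

## 7 Proof of Theorems 1.4 and 1.5

**Proof of Theorem 1.4.** Choose hyperbolic matrices $A_1=e^{B_1}$ and $A_2=e^{B_2}$ generating a Schottky subgroup of $SL(2,\mathbb R)$. For $A$ in this free group, $\log|A|$ is comparable to the word length of $A$. We let these matrices act on the first two coordinates.

Work in normal coordinates. For large $\Lambda$, a suitable dilate of $W_{B_i,\Lambda}$ is a field on $M$ of norm $O(\Lambda^{-1/2})$ which equals $B_ix$ for $|x|\le ce^{-\Lambda}$. Let $a_i$ be its time-one map.

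The words $w=i_k\cdots i_1$ of length at most $n$ form a binary tree, in which $w$ is joined to $1w$ and $2w$. Let $d_T$ be its metric. Put $g_w=a_{i_k}\cdots a_{i_1}$ and $A_w=A_{i_k}\cdots A_{i_1}$. By right invariance,
$$\operatorname{dist}(g_w,g_{w'})\lesssim\Lambda^{-1/2}d_T(w,w').$$
If $\Lambda$ is large compared with $n$, then $g_w=A_w$ on $|x|\le e^{-2\Lambda}$. Apply (6.1) to the points $0$ and $e^{-2\Lambda}\theta$, where $|\theta|=1$. This gives
$$\operatorname{dist}(g_w,g_{w'})\gtrsim\Lambda^{-1/2}\sup_\theta\log\frac{|A_w\theta|}{|A_{w'}\theta|}=\Lambda^{-1/2}\log|A_wA_{w'}^{-1}|\gtrsim\Lambda^{-1/2}d_T(w,w').$$
The constants do not depend on $n$, and the image has diameter $O(n\Lambda^{-1/2})$. So every ball contains binary trees of all depths with uniformly bounded distortion. By Bourgain's theorem [Bo], no superreflexive space does. $\square$

**Proof of Theorem 1.5 (lower bounds).** Put $L=\log(1/r)$. Since $\psi$ is not an isometry, there are $x,y$ with $|\psi x-\psi y|\ne|x-y|$. Applying (6.1) to $rx$ and $ry$ gives $\operatorname{dist}(\mathrm{id},\psi_r)\gtrsim L^{-1/2}$.

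Suppose $J_\psi\not\equiv1$. Choose balls $E,E'\subset\mathbb R^d$ with $|\psi E|/|\psi E'|\ne|E|/|E'|$. Let $g_t$ join the identity to $\psi_r$ on $M$ and have length $\ell\le1$. Put $E_t=g_t(rE)$ and $E_t'=g_t(rE')$.

By (6.1), $E_t\cup E_t'$ has diameter at most $Cre^{C\ell\sqrt L}$. Applied to a center and a boundary point, (6.1) also shows that each of the two sets contains a ball of radius $cre^{-C\ell\sqrt L}$. Hence (6.2) yields
$$\Big|\partial_t\log\frac{|E_t|}{|E_t'|}\Big|=\big|(\operatorname{div}v_t)_{E_t}-(\operatorname{div}v_t)_{E_t'}\big|\lesssim(1+\ell\sqrt L)^{1/2}\|v_t\|_{H^s}.$$
Integrating, we get $1\lesssim\ell(1+\ell\sqrt L)^{1/2}$. Thus $\ell\gtrsim L^{-1/6}$. $\square$

For the upper bounds, let $\|g\|_R$ be defined by (1.1) with the norm $\|\cdot\|_*$, using only paths supported in $|x|\le R$. Both (2.1) and (2.2) hold for $\|\cdot\|_R$, uniformly for large $R$. By scaling,
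$$\operatorname{dist}(\mathrm{id},\psi_r)\lesssim\|\psi\|_{c/r}.\tag{7.1}$$
From now on $L=\log R$. For $0<\alpha<1/2$, consider the subgroup
$$G_\alpha=\{g\in G:\|g\|_R=O(L^{-\alpha})\text{ as }R\to\infty\}.$$
We must show that $G^{\mathrm{vol}}\subset G_\alpha$ for all such $\alpha$, and that $G_{1/6}=G$. We build maps out of shears and overshears, as Andersén–Lempert [AL] did for holomorphic automorphisms. A *shear* is a map $\sigma(x)=x+b(x^\perp)\theta$, where $|\theta|=1$ and $x^\perp$ is the projection of $x$ to $\theta^\perp$.

**Lemma 7.1.** *Fix a ball $U$ and an integer $m\ge s$, and let $R$ be large.*

*(1) If $|B|\le L^{1/2}$, some $g\in G$ equals $e^B$ on $U$ and has $\|g\|_R\lesssim|B|L^{-1/2}$.*

*(2) Let $\sigma$ be a shear with $b$ supported in a fixed ball and $\|b\|_{C^m}\le T$, where $T\ge1$ and $\log(LT)\le L^{1/2}$. Then some $g\in G$ equals $\sigma$ on $U$, satisfies $|g(x)-x|\le|\sigma(x)-x|$ everywhere, and has $\|g\|_R\lesssim L^{-1/2}\log(LT)$.*

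*Proof.* For (1), take the time-one map of $W_{B,L/4}$ dilated by the factor $R^{1/2}$.

For (2), let $0\le\zeta\le1$ be a cut-off function on the line, equal to $1$ on $[-1,1]$. Take $g=e^w$, where $w=\zeta(x\cdot\theta/(LT))\,b(x^\perp)\theta$. This map has the first two properties. Let $A$ stretch $\theta$ by the factor $LT$ and fix $\theta^\perp$. Then $w=A_*w'$, where
$$w'=(LT)^{-1}\zeta(x\cdot\theta)\,b(x^\perp)\theta$$
is supported in a fixed ball and $\|w'\|_*\lesssim1/L$. By (1), $g=ae^{w'}a^{-1}$ for some $a$ with $\|a\|_R\lesssim L^{-1/2}\log(LT)$. $\square$

To realize a general shear on $U$, we first cut off $b$ outside the projection of $U$.

Call a diffeomorphism $h$ of $\mathbb R^d$ *$\alpha$-cheap* if, for every ball $U$ and every $m$, there are $h_R\in G$ with
$$\|h_R\|_R=O(L^{-\alpha}),\qquad\|h_R-h\|_{C^m(U)}=O(1/L).\tag{7.2}$$
The $\alpha$-cheap maps form a group. It contains $G_\alpha$, and by Lemma 7.1 it contains $GL^+(d,\mathbb R)$.

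This group normalizes $G_\alpha$. Indeed, let $k\in G_\alpha$ and take $U$ and $m$ large. Then $h_Rkh_R^{-1}$ and $hkh^{-1}$ are supported in a fixed ball and differ by $O(1/L)$ in any prescribed $C^j$ norm. So (2.1) and (2.2) give $hkh^{-1}\in G_\alpha$.

**Lemma 7.2.** *For $0<\alpha<1/2$ we have $G^{\mathrm{vol}}\subset G_\alpha$, and every diffeomorphism of $\mathbb R^d$ with Jacobian one is $\alpha$-cheap.*

*Proof.* We first show that $e^v$ is $\alpha$-cheap when $v\in\mathcal X$ is divergence-free. Expand $v$ in a Fourier series on a large cube containing $U$ and the support of $v$. This gives $v=\sum X_i$, where each $X_i$ has the form $b(x\cdot\xi)\theta$ with $\theta\perp\xi$, and $\|X_i\|_{C^m}$ decreases faster than any power of $i$, for every $m$. The flow of each $X_i$ consists of shears.

Fix $p$. The splitting formulas of order $p$ ([Yo], [HLW, Chapter II]) give a composition $Q(t)$ of maps $e^{ctX_i}$, $i\le n$, which agrees with $e^{t(X_1+\dots+X_n)}$ to order $p$ at $t=0$. In it $|c|\le C(p)$, and each $X_i$ occurs at most $C(p)$ times. Since $\sum\|X_i\|_{C^m}<\infty$ for every $m$, the derivatives of $Q(t)$ in $(t,x)$ for $|t|\le1$ are bounded independently of $n$. So are those of $Q(1/n)^j$ for $j\le n$. Taylor's formula and telescoping give
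$$\|Q(1/n)^n-e^v\|_{C^m(U)}=O(n^{-p}).$$
Here $Q(1/n)^n$ is a product of $O(n^2)$ shears, and its partial products keep $U$ in a fixed ball. Take $n=\lceil L^{1/p}\rceil$ and apply Lemma 7.1 to each shear. The total cost is $O(L^{2/p-1/2}\log L)$, which proves (7.2) for large $p$.

By Proposition 8.2, the maps $e^v$ generate $G^{\mathrm{vol}}$. Hence $G_\alpha\cap G^{\mathrm{vol}}$ is normal in $G^{\mathrm{vol}}$. It is also invariant under dilations.

To find an element of it, write $x=(x_1,x_2,x')$ and put $Y_1=b(x_2,x')e_1$, $Y_2=b(x_1,x')e_2$, where $b\ge0$ is a nonzero bump function. The shears $e^{tY_1}$ and $e^{tY_2}$ are supported in two perpendicular tubes. Their commutator $k_t$ moves only points within bounded distance of both tubes, and these points form a bounded set. So $k_t\in G^{\mathrm{vol}}$. For the same reason, $k_t$ is unchanged when the shears are replaced by the maps of Lemma 7.1(2), with $U$ large. Hence $k_t\in G_\alpha$.

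We have $k_t=\mathrm{id}\pm t^2[Y_1,Y_2]+O(t^3)$, which is not the identity for small $t\neq0$. When $d=2$ the bracket has Hamiltonian $\pm b(x_1)b(x_2)$, so $k_t$ has nonzero Calabi invariant. Proposition 8.2 now gives $G^{\mathrm{vol}}\subset G_\alpha$. The last assertion follows from Lemma 8.2. $\square$

The exponent $1/6$ comes from the next lemma, which balances a cost $\Lambda^{-1/2}$ against a cost $\Lambda L^{-1/2}$.

**Lemma 7.3.** *The overshear $\omega(x)=(x_1,e^{x_1}x_2,x')$ is $\frac16$-cheap.*

*Proof.* Given $U$, choose $n$ so that $U$ lies in the slab $|x_1|\le n/4$, and put $a=1/n$. Then $\omega$ is the $n$-th iterate of $\omega_a(x)=(x_1,e^{ax_1}x_2,x')$. So it suffices to obtain (7.2) for $\omega_a$ on any bounded part of this slab, with maps which preserve $x_1$ there.

Put $\Lambda=L^{1/3}$ and $\kappa=1-e^{-1/\Lambda}$, so that $\Lambda\le1/\kappa\le\Lambda+1$. Let $B$ be the orthogonal projection to the $x_2$-axis, and let $\Theta$ be the time-one map of $W_{B,\Lambda}$. Then $\|\Theta\|_R\lesssim L^{-1/6}$, and $\Theta$ changes only the second coordinate.

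Suppose $y^\perp=(y_1,y')$ is bounded and $u=\log y_2\in[\Lambda/5,4\Lambda/5]$. The flow is then given by
$$\dot u=1-\frac u\Lambda-\frac1{2\Lambda}\log\big(1+|y^\perp|^2e^{-2u}\big).$$
It follows that
$$\log\Theta_2(y)=\kappa\Lambda+(1-\kappa)u+O(e^{-2u}),\tag{7.3}$$
and the error has the same bound after differentiation in $u$ and $y^\perp$.

Let $b(x_1)=\exp\big((\frac12-ax_1)/\kappa\big)$. On the slab, $\frac1{4\kappa}\le\log b\le\frac3{4\kappa}$. Substitute $y=x+b(x_1)e_2$ in (7.3) and expand $(b+x_2)^{1-\kappa}$. Since $b^{-\kappa}=e^{ax_1-1/2}$, we obtain
$$\Theta_2(x+be_2)=e^{\kappa\Lambda}b^{1-\kappa}+c\,e^{ax_1}x_2+O(\Lambda^me^{-\Lambda/4})$$
in $C^m$, where $c=(1-\kappa)e^{\kappa\Lambda-1/2}\asymp1$.

The first term depends only on $x_1$, so the inverse of a second shear removes it. Dividing the second coordinate by $c$ then gives $\omega_a$ with error $O(1/L)$. Both shears are needed only on fixed bounded sets, and they have $T\le e^{C\Lambda}$. By Lemma 7.1, they and the final linear map cost $O(\Lambda L^{-1/2})=O(L^{-1/6})$. $\square$

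**Proof of Theorem 1.5 (upper bounds).** The volume-preserving case follows from (7.1) and Lemma 7.2.

Let $h\in G$ be so close to the identity that
$$F(y)=\big(y_1+\log J_h(\omega(y)),\,y_2,\,y'\big)$$
is a diffeomorphism. By subdividing a path, we see that such elements generate $G$. Put
$$V(z)=\Big(z_1,\int_0^{z_2}J_{F^{-1}}(z_1,t,z')\,dt,\ z'\Big),\qquad\varphi=V\circ F.$$
Then $\varphi$ is a diffeomorphism of $\mathbb R^d$ with Jacobian one, and it has the same first coordinate as $F$. Since $J_\omega=e^{x_1}$, the Jacobian of $\omega\varphi\omega^{-1}$ equals $J_h$. Thus $h=\varphi'\omega\varphi\omega^{-1}$ with $J_{\varphi'}\equiv1$.

By Lemmas 7.2 and 7.3, $h$ is $\frac16$-cheap. Therefore $G_{1/6}$ is a normal subgroup of $G$, and it contains $G^{\mathrm{vol}}$. Since $G$ is simple, $G_{1/6}=G$, and (7.1) completes the proof. $\square$

**Remark 7.1.** Theorem 1.4 excludes a Hilbert manifold structure compatible with the critical metric. We do not decide whether the metric completion of $(\mathrm{Diff}_0(M),\operatorname{dist})$ is a group.

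## 8 Appendix: On volume-preserving diffeomorphisms

We collect here the known facts which were used above. The first is Moser's theorem [Mo], with compact supports and parameters.

**Proposition 8.1.** *On test functions of integral zero supported in a fixed cube, the divergence has a continuous linear right inverse with values in $\mathcal X$. Let $\rho_t$ be a smooth family of positive functions, equal to $1$ outside a fixed cube, with $\int(\rho_t-1)=0$. Then there is a smooth family $m_t\in G$, supported in a fixed compact set, such that $J_{m_t}=\rho_t$, and $m_t=\mathrm{id}$ whenever $\rho_t\equiv1$. In particular, every $g\in G^{\mathrm{vol}}$ is the endpoint of a divergence-free path.*

For the last assertion, take any path $g_t$ to $g$, put $\rho_t=J_{g_t}$, and use $g_tm_t^{-1}$.

The next lemma is the basic step in the approximation of measure-preserving maps by diffeomorphisms (see [BG]).

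**Lemma 8.1.** *If $d\ge2$, every cube permutation agrees, outside sets of arbitrarily small measure, with elements of $G^{\mathrm{vol}}$ supported in a fixed compact set.*

*Proof.* The property is stable under composition, so it suffices to exchange two adjacent cubes. This exchange is a half-turn of their union in a coordinate plane, followed by half-turns of the two cubes. So consider the half-turn $(y,z)\mapsto(-y,z)$ of a box $\Pi\times\Pi'$, where $\Pi\subset\mathbb R^2$ is centered at $0$.

Let $\gamma$ be the gauge of a smooth symmetric convex domain which nearly fills $\Pi$. Off the origin, the Hamiltonian flow of $\gamma^2$ has a common period, and at half that period it is $y\mapsto-y$. Multiply its field by a cut-off function of $\gamma(y)$ supported in $(0,1)$, and by a cut-off function of $z$ supported in $\Pi'$. The field remains divergence-free, and its flow gives the required approximation. $\square$

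**Lemma 8.2.** *A diffeomorphism $\varphi$ of $\mathbb R^d$ with Jacobian one agrees on any given ball with an element of $G^{\mathrm{vol}}$.*

*Proof.* The maps $(\varphi(tx)-\varphi(0))/t+t\varphi(0)$ join $D\varphi(0)$ to $\varphi$, and $SL(d,\mathbb R)$ is connected. So there is a smooth volume-preserving isotopy from the identity to $\varphi$. Its velocity corresponds to an exact $(d-1)$-form. Cut off a primitive of that form outside the region swept out by the ball. $\square$

Finally we recall the simplicity theorems of Thurston and Banyaga (see [Th], [Ba], [Mc]).

**Proposition 8.2.** *The group $G$ is simple, and so is $G^{\mathrm{vol}}$ for $d\ge3$. For $d=2$, the kernel of the Calabi homomorphism $G^{\mathrm{vol}}\to\mathbb R$ is simple. Consequently, a normal subgroup of $G^{\mathrm{vol}}$ which is invariant under conjugation by dilations is the whole group, provided it is nontrivial when $d\ge3$, or contains an element of nonzero Calabi invariant when $d=2$.*

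In the last case the subgroup contains a nontrivial commutator, and hence the whole kernel. Its image in $\mathbb R$ is everything, because dilation by $\lambda$ multiplies the Calabi invariant by $\lambda^4$.
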